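\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Col}{Col}

\begin{document}

\title[The John condition for quasiminimal sets]
{The John condition for sets with quasiminimal boundary surfaces in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complete doubling metric measure spaces with a $(1,1)$-Poincar\'e inequality in which perimeter quasiminimizing sets satisfy a uniform local John condition. They are exactly the spaces all of whose weak tangents are two-sided. In these spaces we obtain a geometric characterization of locally quasiminimal sets. The results apply to Carnot groups of any step, to RCD spaces, and to Euclidean spaces with an $A_1$-weight or a strong $A_\infty$-weight.
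\end{abstract}

\maketitle

\section{Introduction}

The geometry of Euclidean sets with quasiminimal boundary surfaces was described by David and Semmes~\cite{DS1}. Such a set has an Ahlfors regular boundary, and both sides of the boundary satisfy the John condition. Conversely, these properties imply quasiminimality. The John property has since been used for anisotropic almost minimizers by Su and Zhang~\cite{SZ}.

Kinnunen, Korte, Lorent and Shanmugalingam~\cite{KKLS} studied quasiminimal sets in complete doubling metric measure spaces with a $(1,1)$-Poincar\'e inequality, or PI spaces for short. Their main theorem gives uniform density bounds for the set and its complement at each boundary point, and from it they deduced porosity. The John condition is stronger than both, and they asked whether it holds as well. Koivu, Lu\v{c}i\'c and Rajala~\cite{KLR} found a PI space in which it fails. This leaves the problem of deciding in which spaces the theorem of David and Semmes is true.

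In this paper we solve that problem. A space is called two-sided if the measure theoretic boundaries of three disjoint sets of finite perimeter always meet in a null set for the codimension one Hausdorff measure. This condition was introduced by Bonicatto, Pasqualetto and Rajala~\cite{BPR}. It fails, for instance, for three half-planes glued along their edges. Our main result, Theorem~\ref{main}, states that \emph{the $K$-quasiminimal sets of a PI space satisfy a uniform local John condition for every $K$ if and only if all weak tangents of the space are two-sided}. We also show that, in every PI space, an upper regular boundary and the John condition on both sides imply local quasiminimality (Theorem~\ref{converse}). Thus the hypothesis on the space is necessary, and the conclusion about the set is a characterization (Corollary~\ref{characterization}).

The proof of sufficiency does not use approximation by hyperplanes. If the John condition fails, then in a limit space we find a component that stays within bounded distance of the boundary. Two-sidedness gives this component a trace inequality of its own. Its volume must then grow exponentially, which contradicts doubling. For necessity, we pass to a weak tangent in which as many sets as possible share a boundary. The same argument shows that these sets satisfy the John condition. We use them to design a double obstacle problem in the original space whose solution is quasiminimal but has a narrow bottleneck. Both compactness arguments are indirect, so we obtain no explicit John constants.

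Several of our tools have earlier sources. Proving a John condition by compactness is familiar from the theory of the Mumford--Shah functional~\cite{Da}. Lemma~\ref{asymptotic} is a version of Ambrosio's asymptotic quasiminimality~\cite{A}, which was used in~\cite{EGLS} to show that blow-ups of sets of finite perimeter are quasiminimal. Double obstacle problems for the perimeter appear in \cite{DS1} and~\cite{KKST2}, and Lemma~\ref{balanced} is the covering argument behind the boxing inequality~\cite{KKST1}.

In the last section we verify the condition on weak tangents for Carnot groups, for RCD spaces, and for $A_1$-weighted and strong $A_\infty$-weighted Euclidean spaces. The last class is the one treated in the final sections of~\cite{KKLS}. For isoperimetric sets, Ahlfors regularity of the boundary and porosity were proved in Carnot groups by Leonardi and Rigot~\cite{LR}, and density estimates in a wide class of PI spaces are given in~\cite{APPV}. We show that isoperimetric sets in Carnot groups satisfy the local John condition on both sides. We are not aware of an earlier proof of the John condition for quasiminimal sets in nonabelian Carnot groups or in RCD spaces.

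\section{Preliminaries}

A \emph{PI space} is a complete metric space $X$, with more than one point, carrying a doubling Borel measure $\mu$ and supporting a weak $(1,1)$-Poincar\'e inequality; see~\cite{HKST}. Such a space is proper, and its length metric is bi-Lipschitz equivalent to $d$. Passing to the length metric changes the constants in our statements by bounded factors, and changes the weak tangents defined below by bi-Lipschitz maps. We therefore assume in the proofs that $X$ is geodesic.

Balls are open, and $C$, $c$ denote positive constants whose values may change. We write
\[
h(B(x,r))=h(x,r)=\frac{\mu(B(x,r))}{r},\qquad \delta_A(x)=\dist(x,X\setminus A),
\]
and, for $t>0$,
\[
[S]_t=\{y:\dist(y,S)<t\},\qquad \Col(F,t)=\{y:0<\dist(y,F)\le t\}.
\]
Let $\HH_\tau(S)$ be the infimum of $\sum_jh(B_j)$ over covers of $S$ by balls of radius at most $\tau$. Then $\HH=\lim_{\tau\to0}\HH_\tau$ is the codimension one Hausdorff measure. The measure theoretic boundary $\partial^*F$ consists of the points where both $F$ and $X\setminus F$ have positive upper density.

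We use the total variation $\Vert Df\Vert$ and the perimeter $P(F,\cdot)=\Vert D\chi_F\Vert$ of Miranda~\cite{Mi}. Lower semicontinuity, compactness, subadditivity and the coarea formula can be found there. If $\varphi\ge0$ is Lipschitz, with pointwise Lipschitz constant $\Lip\varphi$, then multiplying an optimal approximating sequence by $\varphi$ gives the product rule
\begin{equation}\label{product}
\Vert D(\varphi\chi_F)\Vert\le\varphi\,P(F,\cdot)+\chi_F\Lip\varphi\;\mu .
\end{equation}
By the coarea formula, for each ball $B$ there is a concentric ball $\widehat B$, with $B\subset\widehat B$ and with radius less than twice that of $B$, such that
\begin{equation}\label{goodball}
P(\widehat B,X)\le Ch(B).
\end{equation}
In a geodesic PI space the Poincar\'e inequality holds without enlarging the ball~\cite{HaKo}, and so
\begin{equation}\label{isop}
\min\{\mu(B\cap F),\mu(B\setminus F)\}\le Cr\,P(F,B),\qquad B=B(x,r).
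\end{equation}
Moreover, spheres have measure zero~\cite{Bu}. Hence $\mu(F\cap B(x,r))$ is continuous in $(x,r)$.

By \cite[Theorems 5.3 and 5.4]{A} and \cite[Theorem 4.6]{AMP}, every set $F$ of locally finite perimeter satisfies
\begin{equation}\label{ambrosio}
C^{-1}\HH|_{\partial^*F}\le P(F,\cdot)\le C\,\HH|_{\partial^*F},
\end{equation}
and at $\HH$-almost every point of $\partial^*F$ both $F$ and $X\setminus F$ have lower density at least $\tau_0$. Here $C$ and $\tau_0>0$ depend only on the doubling and Poincar\'e constants.

If $\nu$ is a Radon measure and $\limsup_{r\to0}\nu(B(x,r))/h(x,r)>t$ on a set $S$, then the $5r$-covering theorem gives $t\HH(S)\le C\nu(O)$ for all open $O\supset S$. Consequently,
\begin{equation}\label{upperdensity}
\limsup_{r\to0}\frac{\nu(B(x,r))}{h(x,r)}<\infty\quad\text{for $\HH$-almost every }x,
\end{equation}
and this upper limit is zero $\HH$-almost everywhere on each $\nu$-null set.

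\begin{definition}
A PI space is \emph{two-sided} if
\[
\HH(\partial^*F_1\cap\partial^*F_2\cap\partial^*F_3)=0
\]
whenever $F_1,F_2,F_3$ are pairwise disjoint sets of locally finite perimeter.
\end{definition}

In~\cite{BPR} the condition is written with $F_1\cup F_2$ in place of $F_3$. The two forms are equivalent, since one may always enlarge $F_3$ to $X\setminus(F_1\cup F_2)$.

A \emph{weak tangent} of $X$ is a pointed measured Gromov--Hausdorff limit of rescalings
\[
X_k=\Big(X,\ \frac{d}{r_k},\ \frac{\mu}{\mu(B(x_k,r_k))},\ x_k\Big),\qquad x_k\in X,\quad r_k\to0.
\]
Every such sequence has a convergent subsequence. The weak tangents are unbounded geodesic PI spaces, with constants controlled by those of $X$; see \cite{Ke} and \cite[Chapter 11]{HKST}. By a diagonal argument, the class of weak tangents of $X$ is closed under rescaling, change of base point and passage to limits.

When $X_k\to Y$, we regard all the spaces as subsets of one proper metric space $Z$. Then the base points converge, $X_k\to Y$ locally in the Hausdorff sense, and the measures $\mu_k$ converge weakly to the measure $\mu$ of $Y$. For $z\in Y$ let $\pi z$ be a nearest point of $X_k$. Fix $\eta>0$ and a bounded part of $Z$. For large $k$, each point of $Y$ in this part is within $\eta$ of $X_k$, and conversely. Given a curve $\gamma$ in this part of $Y$, divide it into arcs of diameter at most $\eta$, and join the $\pi$-images of the division points by geodesics of $X_k$. We call the resulting curve $\gamma'$ a \emph{shadow} of $\gamma$. It can be parametrized so that $d(\gamma'(s),\gamma(s))\le5\eta$, and its length is bounded independently of $k$.

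\section{Quasiminimal sets and trace inequalities}

\begin{definition}
Let $\Om\subset X$ be open. A Borel set $E$ of locally finite perimeter in $\Om$ is \emph{$K$-quasiminimal in $\Om$} if $P(E,O)\le KP(F,O)$ whenever $O\Subset\Om$ is open and $F$ is a Borel set with $E\triangle F\Subset O$.
\end{definition}

We represent a quasiminimal set by the open set of those $x\in\Om$ for which $\mu(B(x,r)\setminus E)=0$ for some $r>0$. By \cite[Theorem 4.2]{KKLS}, whose proof is local, this changes $E$ only by a null set in $\Om$. The complement of $E$, which is also $K$-quasiminimal, is then represented by $\Om\setminus\overline E$. The same theorem gives
\begin{equation}\label{density}
\min\{\mu(B(\xi,r)\cap E),\mu(B(\xi,r)\setminus E)\}\ge\gamma_0\,\mu(B(\xi,r))
\end{equation}
whenever $\xi\in\partial E$, $B(\xi,2r)\subset\Om$ and $r<\diam(X)/3$. The constant $\gamma_0>0$ depends only on $K$ and the doubling and Poincar\'e constants.

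We need a trace inequality in a form that survives passage to limits.

\begin{lemma}\label{trace}
Let $E$ be $K$-quasiminimal in $\Om$. If $F$ is compact and $F\cup\Col(F,t)\subset\Om$, then
\[
P(E,F)\le\frac Kt\,\mu(E\cap\Col(F,t)).
\]
\end{lemma}

\begin{proof}
Let $f=\dist(\cdot,F)$ and $0<s<t-2\eps$. Set $\varphi=\min\{1,(f-s)_+/\eps\}$ and $O=\{f<s+2\eps\}$. The sets $\{\varphi\chi_E>\lambda\}$, $0<\lambda<1$, are competitors for $E$ in $O$. By the coarea formula and \eqref{product},
\begin{align*}
P(E,F)&\le K\Vert D(\varphi\chi_E)\Vert(O)\\
&\le KP(E,\{s<f<s+2\eps\})+\frac K\eps\,\mu(E\cap\{s\le f\le s+\eps\}).
\end{align*}
Integration in $s$ gives
\[
(t-2\eps)P(E,F)\le2K\eps\,P(E,\Col(F,t))+K\mu(E\cap\Col(F,t)).
\]
Now let $\eps\to0$.
\end{proof}

Together with \eqref{isop} and \eqref{density}, this recovers the estimate
\begin{equation}\label{regular}
C^{-1}h(\xi,r)\le P(E,B(\xi,r))\le Ch(\xi,r)
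\end{equation}
of \cite[Lemma 5.1]{KKLS}, for the balls in \eqref{density}. An arbitrary set of finite perimeter satisfies the trace inequality asymptotically.

\begin{lemma}\label{asymptotic}
Let $G$ have locally finite perimeter. For $\HH$-almost every $x$ and every $\eps>0$, the following holds for all small $r$. If $F$ is compact and $F\cup\Col(F,t)\subset B(x,r)$, then
\[
P(G,F)\le\frac1t\,\mu(G\cap\Col(F,t))+\eps\,h(x,r).
\]
\end{lemma}

\begin{proof}
Fix $\eps>0$ and a bounded open set $O$. Let $S$ be the set of $x\in O$ at which the inequality fails for arbitrarily small $r$. It suffices to show that $\HH(S)=0$. If the inequality fails in a ball $B$, then for small $\eta>0$ the function $u=\min\{1,(t-\dist(\cdot,F))_+/(t-\eta)\}$ has compact support in $B$ and satisfies
\[
\int u\,dP(G,\cdot)>\int_G\Lip u\,d\mu+\eps h(B).
\]
Given $\tau>0$, choose disjoint such balls $B_j\subset O$, of radii less than $\tau$, so that the balls $5B_j$ cover $S$. Then
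\[
c\,\HH_{5\tau}(S)\le\sum_jh(B_j)\le P(G,O)/\eps .
\]
Take finitely many of the balls, accounting for at least half of this sum, and let $u_\tau$ be the sum of their functions. By \eqref{product},
\[
\Vert D((1-u_\tau)\chi_G)\Vert(O)\le P(G,O)-c\,\eps\,\HH_{5\tau}(S).
\]
Also $\int u_\tau\,d\mu\le\tau P(G,O)/\eps$. Letting $\tau\to0$ and using lower semicontinuity, we obtain $\HH(S)=0$.
\end{proof}

\section{Walls}

The following objects arise as limits of quasiminimal sets, and also as blow-ups of several sets with a common boundary.

\begin{definition}
Let $Y$ be an unbounded geodesic PI space and $N\ge2$. An \emph{$N$-wall} in $Y$ consists of a nonempty closed set $\Sigma$, a Radon measure $\sigma$ carried by $\Sigma$, and pairwise disjoint sets $A_1,\dots,A_N$, called \emph{pages}. Each page is a union of components of $Y\setminus\Sigma$. We require that, for some $L\ge1$,
\begin{itemize}
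\item[(W1)] $L^{-1}h(\xi,r)\le\sigma(B(\xi,r))\le Lh(\xi,r)$,
\item[(W2)] $\mu(A_i\cap B(\xi,r))\ge L^{-1}\mu(B(\xi,r))$,
\item[(W3)] $\sigma(F)\le Lt^{-1}\mu(A_i\cap\Col(F,t))$
\end{itemize}
for all $i$, all $\xi\in\Sigma$, all $r,t>0$ and all compact $F\subset Y$.
\end{definition}

We write $\delta=\dist(\cdot,\Sigma)$. By (W2) we have $\partial A_i=\partial^*A_i=\Sigma$, and $\delta=\delta_{A_i}$ on $A_i$. By (W1), $\sigma\le C\HH$. Using a maximal $t$-separated subset of a set $S\subset\Sigma$, we also get from (W1) that
\begin{equation}\label{tube}
\mu([S]_{2t})\le Ct\,\sigma([S]_t).
\end{equation}
In particular $\mu(\Sigma)=0$.

Let $U$ be any union of components of $Y\setminus\Sigma$. Approximating $\chi_U$ by $\chi_U\min\{1,\delta/t\}$ and using \eqref{tube}, we find that $P(U,O)\le C\sigma(\overline O)$ for bounded open $O$. Hence $U$ has locally finite perimeter, and by \eqref{ambrosio},
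\begin{equation}\label{componentperimeter}
P(U,\cdot)\le C\sigma|_{\partial^*U}.
\end{equation}

\begin{lemma}\label{compactness}
Let $X_k\to Y$ be geodesic PI spaces with uniform constants and base points $x_k$, with $Y$ unbounded. In $X_k$ let there be given a Borel set $S_k$ with $\sup_k\dist(x_k,S_k)<\infty$, a Borel measure $\sigma_k$, and pairwise disjoint Borel sets $F_{k,1},\dots,F_{k,N}$. Suppose that there is $L$ such that, for every $R>0$, the following hold for large $k$ with some $\eps_k\to0$.
\begin{enumerate}
\item The estimates {\rm(W1)} and {\rm(W2)} hold for $\sigma_k$ and $F_{k,i}$ when $\xi\in S_k\cap B(x_k,R)$ and $r\le R$.
\item The measures $\sigma_k$ and $P(F_{k,i},\cdot)$ give mass at most $\eps_k$ to $B(x_k,R)\setminus S_k$.
\item For compact $F\subset B(x_k,R)$ and $t\le R$,
\[
\sigma_k(F)\le Lt^{-1}\mu_k(F_{k,i}\cap\Col(F,t))+\eps_k .
\]
\end{enumerate}
Then $Y$ contains an $N$-wall such that, along a subsequence, $\dist(\cdot,S_k)\to\dist(\cdot,\Sigma)$ locally uniformly in $Z$ and $\mu_k|_{F_{k,i}}\to\mu|_{A_i}$ weakly.
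\end{lemma}

\begin{proof}
By (1), the measures $\sigma_k$ are eventually bounded on each bounded set. Pass to a subsequence along which $S_k$ converges to a nonempty closed set $\Sigma\subset Y$, $\sigma_k\to\sigma$, and $\mu_k|_{F_{k,i}}\to f_i\mu$. Then $f_i\ge0$ and $\sum_if_i\le1$. By (2), $\sigma$ is carried by $\Sigma$. Comparing balls of radii $r/2$, $r$ and $2r$, we obtain (W1) with a larger constant. Hence $\mu(\Sigma)=0$.

Suppose that $B(y,2r)\subset Y\setminus\Sigma$. By (2), $P(F_{k,i},B(\pi y,3r/2))\to0$. By \eqref{isop}, either $f_i=0$ almost everywhere in $B(y,r)$, or $f_i=1$ almost everywhere there. Thus $f_i=\chi_{A_i}$, where the $A_i$ are disjoint unions of components of $Y\setminus\Sigma$. Now (W2) follows from (1).

Finally, let $F\subset Y$ be compact and $\eta>0$. Apply (3) to the set $\{y\in X_k:\dist(y,F)\le\eta\}$. Its collar lies in the compact set
\[
H_\eta=\{z\in Z:\eta\le\dist(z,F)\le t+\eta\}.
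\]
Weak convergence gives $\sigma(F)\le Lt^{-1}\mu(A_i\cap H_\eta)$. Letting $\eta\to0$ proves (W3).
\end{proof}

\begin{proposition}\label{blowup}
Suppose that a geodesic PI space $Y$ contains pairwise disjoint sets $G_1,\dots,G_N$ of locally finite perimeter, $N\ge2$, such that $T=\bigcap_i\partial^*G_i$ has $\HH(T)>0$. Then some weak tangent of $Y$ contains an $N$-wall.
\end{proposition}

\begin{proof}
Let $\sigma=\sum_iP(G_i,\cdot)$. At $\HH$-almost every point of $T$, each $G_i$ has lower density at least $\tau_0$. By \eqref{isop} and \eqref{upperdensity}, there are $L,r_1>0$ and a Borel set $S\subset T$, with $\HH(S)>0$, such that (W1) and (W2) hold for $\sigma$ and the $G_i$ whenever $\xi\in S$ and $r<r_1$. By \eqref{ambrosio},
\[
\sigma(F)\le CP(G_i,F)+\sigma(F\setminus S)
\]
for all compact $F$ and all $i$. Choose $x\in S$ at which Lemma~\ref{asymptotic} holds for every $G_i$, and at which $\sigma(B(x,r)\setminus S)/h(x,r)\to0$ as $r\to0$. Rescale $Y$ about $x$ along a sequence $r_k\to0$, and put $S_k=S$, $F_{k,i}=G_i$ and $\sigma_k=\sigma/h(x,r_k)$. Lemma~\ref{compactness} applies to a convergent subsequence.
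\end{proof}

Let $N(X)$ be the largest $N$ for which some weak tangent of $X$ contains $N$ sets as in Proposition~\ref{blowup}. A ball of finite perimeter and its complement show that $N(X)\ge2$, and the lower density bound shows that $N(X)\le1/\tau_0$. The pages of a wall are such sets, because $\sigma\le C\HH$. We conclude the following.

\begin{corollary}\label{criterion}
Some weak tangent of $X$ contains an $N(X)$-wall. All weak tangents of $X$ are two-sided if and only if $N(X)=2$, and this holds if and only if no weak tangent contains a $3$-wall.
\end{corollary}

\section{The John condition}

In this section we state the main theorem and prove its sufficiency part. We use the following localized form of the John condition considered in \cite[Section 5]{KKLS}.

\begin{definition}
An open set $A$ is \emph{$(J,r_0)$-John in $\Om$} if, whenever $x\in A$, $0<r<r_0$ and $B(x,2Jr)\subset\Om$, there is a curve $\gamma:[0,\ell]\to A$, parametrized by arc length, with
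\[
\gamma(0)=x,\qquad \delta_A(\gamma(s))\ge s/J\ \text{ for all }s,\qquad \delta_A(\gamma(\ell))\ge r .
\]
\end{definition}

Here $J\ge1$, and $A$ need not be connected. If we stop the curve as soon as $\delta_A\ge r$, its length is at most $Jr$. The key step is the next lemma, which says that a thin component of a page produces an additional set with the same boundary.

\begin{lemma}\label{splitting}
Consider an $N$-wall in $Y$. Let $U$ be a component of $A_1$ on which $\delta\le2$, and let $V=A_1\setminus U$. Then $\HH(\partial^*U\cap\partial^*V)>0$. Consequently the measure theoretic boundaries of the $N+1$ sets $U,V,A_2,\dots,A_N$ meet in a set of positive $\HH$-measure.
\end{lemma}

\begin{proof}
The second claim follows from the first, since $\partial^*U\subset\Sigma=\partial^*A_i$. Suppose that the first claim is false. By (W2) for $A_2$, a point of $\Sigma$ belongs to $\partial^*U$ exactly when $U$ has positive upper density there, and the same holds for $V$. Since $\sigma\le C\HH$,
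\begin{equation}\label{oneside}
\text{at $\sigma$-almost every point, $U$ or $V$ has density zero.}
\end{equation}
Fix $x\in U$ and set $m(R)=\mu(U\cap B(x,R))$. We claim that
\begin{equation}\label{diffineq}
P(U,B(x,R))\le Cm'(R)
\end{equation}
whenever $m'(R)$ exists and $\sigma(\{d(x,\cdot)=R\})=0$.

By (W2) and doubling, there is $\theta>0$ such that $\mu(A_1\cap B(y,t))\ge2\theta\mu(B(y,t))$ for all $y\in A_1\cup\Sigma$ and $t>0$. For $0<t<1/4$ consider the closed sets
\begin{align*}
G^t&=\{y\in A_1\cup\Sigma:\mu(U\cap B(y,t))\ge\mu(V\cap B(y,t))\},\\
F^t&=\{y\in G^t:d(x,y)\le R\}.
\end{align*}
By \eqref{oneside}, $\sigma$-almost every point of $\partial^*U$ lies in $G^t$ for all small $t$. Fatou's lemma and \eqref{componentperimeter} give
\begin{equation}\label{fatou}
P(U,B(x,R))\le C\liminf_{t\to0}\sigma(F^t).
\end{equation}
To apply (W3), we divide the points $y\in A_1\cap\Col(F^t,t)$ into three classes.

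The points with $y\in G^t\cap U$ satisfy $R<d(x,y)\le R+t$. Their measure is at most $m(R+t)-m(R)$.

The points with $y\in G^t\cap V$ lie in the same annulus. For them $B(y,t)$ meets both $U$ and $V$, so it meets $\Sigma$. By \eqref{tube}, their measure is at most
\[
Ct\,\sigma(\{|d(x,\cdot)-R|\le3t\})=o(t).
\]

If $y\notin G^t$, then $V$ fills at least the fraction $\theta$ of $B(y,t)$. Also $U$ fills at least the fraction $\theta$ of $B(y',t)$, for some $y'\in F^t$ with $d(y,y')\le t$. Hence $B(y,2t)$ contains a point $\xi\in\Sigma$. With a suitable $c>0$, all of $\Sigma\cap B(\xi,t)$ is contained in the set $T^t$ of those $\xi'\in\Sigma\cap B(x,R+1)$ for which
\[
\min\{\mu(U\cap B(\xi',5t)),\mu(V\cap B(\xi',5t))\}\ge c\,\mu(B(\xi',5t)).
\]
By \eqref{tube}, the points of this class have measure at most $Ct\sigma(T^t)$. This is $o(t)$, by \eqref{oneside} and dominated convergence.

Thus (W3) gives $\limsup_{t\to0}\sigma(F^t)\le Lm'(R)$, and \eqref{diffineq} follows from \eqref{fatou}.

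We now use the assumption $\delta\le2$. For $y\in U$, the ball $B(y,3)$ contains a unit ball centered on $\Sigma$, so $A_2$ fills a fixed fraction of $B(y,3)$. By \eqref{isop},
\[
\mu(U\cap B(y,3))\le CP(U,B(y,3)).
\]
Sum this over a maximal $1$-separated subset of $U\cap B(x,R)$, and integrate \eqref{diffineq} over $[R+3,R+4]$. We obtain
\[
m(R)\le CP(U,B(x,R+3))\le C\big(m(R+4)-m(R)\big)
\]
for all $R>0$. Since $m>0$, it follows that $m$ grows exponentially. A doubling measure has polynomial growth, so this is a contradiction.
\end{proof}

\begin{proposition}\label{john}
Let $N=N(X)$.
\begin{enumerate}
\item If $N=2$, then for every $K$ there are $J$ and $r_0>0$ such that every $K$-quasiminimal set in an open set $\Om\subset X$ is $(J,r_0)$-John in $\Om$.
\item If a weak tangent $Y$ of $X$ contains an $N$-wall, then its pages are $(J,\infty)$-John in $Y$ for some $J$.
\end{enumerate}
\end{proposition}

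\begin{proof}
Let $A$ denote the set under consideration. In case (2), let $\Om=Y$ and $r_0=\infty$. It suffices to find $M\ge2$, and in case (1) also $r_0$, with the following property.
\begin{itemize}
\item[($*$)] If $x\in A$, $\rho=\delta_A(x)<r_0$ and $B(x,2M\rho)\subset\Om$, then there is a curve of length at most $M\rho$, starting at $x$, on which $\delta_A\ge\rho/M$, and which ends at a point where $\delta_A=2\rho$.
\end{itemize}
Indeed, apply ($*$) at the depths $2^j\rho$, $j=0,1,\dots$, as long as $2^j\rho<r$. On the $j$th piece we have $\delta_A\ge2^j\rho/M$, and the total length up to the end of that piece is less than $2^{j+1}M\rho$. All balls used lie in $B(x,3Mr)$. So $A$ is $(2M^2,r_0)$-John in $\Om$.

Suppose that ($*$) fails for $M=k$, for every $k\ge2$, with $r_0=1/k$ in case (1). Let $x_k$ and $\rho_k$ be the corresponding points and depths. Rescale about $x_k$ so that $\rho_k=1$. A subsequence of the rescaled spaces converges to a weak tangent $Y'$ of $X$, and the rescaled sets $\Om_k$ contain $B(x_k,2k)$.

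In case (1) we have $K$-quasiminimal sets $E_k$. We apply Lemma~\ref{compactness} with $S_k=\Om_k\cap\partial E_k$, $\sigma_k=P(E_k,\cdot)$, $F_{k,1}=E_k$ and $F_{k,2}=\Om_k\setminus\overline{E_k}$. Its hypotheses follow from \eqref{density}, \eqref{regular} and Lemma~\ref{trace}. In case (2) we apply it to the rescaled walls, with $F_{k,1}=A$. In both cases we obtain an $N$-wall $\Sigma$ in $Y'$. The point $x=\lim x_k$ lies in its first page, and $\dist(x,\Sigma)=1$.

By Lemma~\ref{splitting} and the maximality of $N(X)$, the component of $x$ contains a point $y$ with $\dist(y,\Sigma)>2$. Join $x$ to $y$ by a curve in this component. For small $\eta$ and large $k$, its shadows give curves starting at $x_k$. They have bounded length, stay at distance at least $c>0$ from $S_k$, and end at distance greater than $2$ from $S_k$. They therefore lie in $F_{k,1}$. Stopped when the depth first equals $2$, they satisfy ($*$) with $M=k$ for large $k$. This is a contradiction.
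\end{proof}

\begin{theorem}\label{main}
For a PI space $X$, the following are equivalent.
\begin{itemize}
\item[(a)] For every $K\ge1$ there are $J\ge1$ and $r_0>0$ such that, whenever $E$ is $K$-quasiminimal in an open set $\Om\subset X$, both $E$ and $\Om\setminus\overline E$ are $(J,r_0)$-John in $\Om$.
\item[(b)] Every weak tangent of $X$ is two-sided.
\end{itemize}
\end{theorem}

That (b) implies (a) follows from Corollary~\ref{criterion} and Proposition~\ref{john}(1), applied to $E$ and to its complement. The other implication is proved in Section~\ref{necessity}.

\section{John sets and quasiminimality}

We next give a sufficient condition for the solution of a double obstacle problem to be quasiminimal. The results of this section, except for the final corollary, hold in every PI space.

Given an open set $G$ and a Borel set $D$, call a ball $B\subset G$ \emph{balanced} if $\mu(D\cap B)=\mu(B)/2$. Suppose that a family of balls in $G$ has continuously varying centers and radii. If $D$ fills at least half of the first ball and at most half of the last, then by continuity the family contains a balanced ball.

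\begin{lemma}\label{balanced}
Let $a\ge1$. Suppose that each point of a set $S$ lies in $aB$ for some ball $B$ from a family of balanced balls of bounded radii. Then there are balls $B_j$ in this family such that
\[
S\subset\bigcup_j5aB_j\qquad\text{and}\qquad\sum_jh(B_j)\le CP(D,G).
\]
\end{lemma}

\begin{proof}
Apply the $5r$-covering theorem to the balls $aB$. The selected balls $B_j$ are disjoint, and $h(B_j)\le CP(D,B_j)$ by \eqref{isop}.
\end{proof}

We say that $G$ has the \emph{$L$-boxing property} in a ball $\Om$ of radius $R$ if every Borel set $D\subset G\cap\Om$ can be covered, up to a $\mu$-null set, by balls $B_j$ of radii at most $LR$ with $\sum_jh(B_j)\le LP(D,G)$.

\begin{lemma}\label{obstacle}
Let $G^+$ and $G^-$ be disjoint open sets with the $L$-boxing property in a ball $\Om$ of radius $R$. Let $E$ be a Borel set with $G^+\subset E\subset X\setminus G^-$. Assume the following.
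\begin{enumerate}
\item $P(E,B\cap\Om)\le Lh(B)$ for all balls $B$ of radius at most $2LR$.
\item $P(E,O)\le P(F,O)$ whenever $E\triangle F\Subset O\Subset\Om$, with $O$ open, and $G^+\subset F\subset X\setminus G^-$ up to null sets.
\end{enumerate}
Then $E$ is $K$-quasiminimal in $\Om$, where $K$ depends only on $L$ and the doubling constant.
\end{lemma}

\begin{proof}
Let $E\triangle F\Subset O\Subset\Om$ and $P(F,O)<\infty$. The sets $D^+=G^+\setminus F$ and $D^-=G^-\cap F$ are contained in $E\triangle F$, and $P(D^\pm,G^\pm)=P(F,G^\pm\cap O)$. So $D^+\cup D^-$ is covered, up to a null set, by balls $B_j$ with $\sum_jh(B_j)\le LP(F,O)$.

Let $\widehat B_j$ be as in \eqref{goodball}, and put $Q=\bigcup_j\widehat B_j$ and $F^*=(F\setminus Q)\cup(E\cap Q)$. Then $F^*$ is admissible in (2). By subadditivity, lower semicontinuity and (1),
\begin{align*}
P(E,O)\le P(F^*,O)&\le P(F,O)+\sum_j\big(2P(\widehat B_j,X)+P(E,2B_j\cap\Om)\big)\\
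&\le CP(F,O).\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{converse}
Let $X$ be a PI space, and let $E\subset\Om$ be open sets such that $E$ and $\Om\setminus\overline E$ are $(J,r_0)$-John in $\Om$. Suppose that
\[
\HH(\partial E\cap B(\xi,r))\le Lh(\xi,r)
\]
whenever $\xi\in\partial E$, $r<r_0$ and $B(\xi,2r)\subset\Om$. Then $E$ is $K$-quasiminimal in every ball $B(o,R)$ with $\Lambda R<r_0$ and $B(o,\Lambda R)\subset\Om$. Here $K$ and $\Lambda$ depend only on $J$, $L$ and the doubling and Poincar\'e constants.
\end{theorem}

\begin{proof}
Let $O\Subset\Om$ be open. Cover $\partial E\cap\overline O$ by finitely many small balls, enlarge them as in \eqref{goodball}, and add them to $E$. Letting the radii tend to zero, we see that $\mu(\partial E\cap O)=0$ and $P(E,O)\le C\HH(\partial E\cap\overline O)$.

We apply Lemma~\ref{obstacle} in $B(o,R)$, with $G^+=E$ and $G^-=\Om\setminus\overline E$. Condition (1) follows from the estimate just proved if $\Lambda$ is large. Condition (2) is trivial, since an admissible set agrees with $E$ almost everywhere. We may assume that $B(o,R)$ meets $\partial E$, since otherwise $P(E,B(o,R))=0$.

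To verify the boxing property, let $G=G^\pm$ and let $x$ be a density point of $D\subset G\cap B(o,R)$. Note that $\delta_G<2R$ on $B(o,R)$. Take a John curve $\gamma$ from $x$, stopped when $\delta_G=4R$. Consider the balls $B(x,s)$, $0<s\le\delta_G(x)/2$, followed by the balls $B(\gamma(s),\delta_G(\gamma(s))/2)$. The last of them misses $B(o,R)$, so one of them is balanced. Each of these balls $B$ has radius at most $2R$ and satisfies $x\in(2J+1)B$. Lemma~\ref{balanced} completes the proof.
\end{proof}

\begin{corollary}\label{characterization}
Suppose that all weak tangents of $X$ are two-sided. For a Borel set $E\subset X$, the following are equivalent.
\begin{enumerate}
\item There are $K$ and $R_0>0$ such that $E$ is $K$-quasiminimal in every ball of radius $R_0$.
\item The set $E$ agrees almost everywhere with an open set that satisfies the hypotheses of Theorem~\ref{converse}, with $\Om=X$, for some $J$, $L$ and $r_0>0$.
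\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, then $\partial E=\partial^*E$ by \eqref{density}. So (2) follows from \eqref{ambrosio}, \eqref{regular} and Proposition~\ref{john}(1). The converse is Theorem~\ref{converse}.
\end{proof}

\section{Necessity of two-sidedness}\label{necessity}

In this section we complete the proof of Theorem~\ref{main}. Suppose that (b) fails, so that $N(X)\ge3$. By Corollary~\ref{criterion} and Proposition~\ref{john}(2), some weak tangent $Y=\lim X_k$ contains a wall $\Sigma$ with three pages $A_1,A_2,A_3$ that are $(J,\infty)$-John. We will construct a quasiminimal set in $X_k$ which contains a large part of the first page and a small part of the second, and omits the third. Constants in this section depend only on $X$, on the wall and on $J$. They do not depend on the parameters $R$, $\eps$ and $k$ introduced below.

We regard $\delta=\dist(\cdot,\Sigma)$ as a function on $Z$, and we mark balls of $X_k$, and their values of $h$, with the subscript $k$. A \emph{John curve of height $r$} is a $1$-Lipschitz curve $\gamma$ in $Y$ with $\delta(\gamma(s))\ge s/J$, stopped when $\delta$ first equals $r$. Such a curve starts from each point of $A_i$ where $\delta\le r$. By the Arzel\`a--Ascoli theorem, one also starts from each $\xi\in\Sigma$ and runs in $A_i$ for $s>0$. If $z$ precedes $z_1$ on a John curve, then
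\begin{equation}\label{carrot}
d(z,z_1)\le J\delta(z_1)\qquad\text{and}\qquad\delta(z)\le(J+1)\delta(z_1).
\end{equation}

\subsection*{The obstacles}
Fix $o\in\Sigma$. For each $\xi\in\Sigma\cap B(o,1)$ choose a John curve of height $1$ in $A_2$ starting at $\xi$. The end points are covered by at most $C$ balls of radius $1/4$. So there is a set $S\subset\Sigma\cap B(o,1)$ of outer measure
\begin{equation}\label{bigS}
\sigma(S)\ge c\,h(o,1)
\end{equation}
for which all the end points lie within $1/2$ of one of them, say $p$. For $\xi\in S$, extend the curve to $p$ by a geodesic and call the result $\beta_\xi$. After replacing $J$ by $2J+1$, the curves $\beta_\xi$ satisfy \eqref{carrot} and lie in $B(o,J+1)$. Moreover, $\delta\le3/2$ on them and $\delta(p)=1$.

Set $M=2(J+1)(J+4)+2$. Let $R\ge M$ and $\eps>0$, and put
\[
t=20(J+1)\eps,\qquad\eta=\eps/100,\qquad\rho(z)=\max\{\eps,\delta(z)/4\}.
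\]
We assume that $(J+3)t<1/2$. For $\xi\in S$, let $\alpha_\xi$ be a John curve of height $4R$ in $A_1$ starting at $\xi$. Let
\[
\Gamma^+=\bigcup_{\xi\in S}(\alpha_\xi\cup\beta_\xi).
\]
Let $\Gamma^-$ be a union of John curves of height $4R$, one from each point of the set
\[
\{x\in B(o,2M):\delta(x)\ge t\}\cap\big(A_3\cup(A_2\setminus B(o,M-1))\big).
\]
By \eqref{carrot}, $\delta\ge20\eps$ on $\Gamma^-$.

All points and balls used below lie in $B(o,R^*)$, where $R^*$ is a sufficiently large multiple of $R$. We take $k$ so large that, in this region, $X_k$ and $Y$ are within $\eta$ of each other and
\begin{equation}\label{compare}
C^{-1}\mu(B(z,r))\le\mu_k(B_k(y,r))\le C\mu(B(z,r))
\end{equation}
for $y\in X_k$, $z\in Y$, $d(y,z)\le r$ and $\eps/4\le r\le R^*$. This is possible by weak convergence, doubling and compactness. Define
\[
G^\pm=\bigcup_{z\in\Gamma^\pm}B_k(\pi z,\rho(z)),\qquad\Om=B_k(\pi o,R).
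\]

\begin{lemma}\label{separator}
There is a locally Lipschitz function $g:X_k\cap B(o,R^*)\to[0,1]$ with $g=0$ on $G^+$ and $g=1$ on $G^-$, such that
\[
\int_B\Lip g\,d\mu_k\le Ch_k(B)
\]
for all balls $B\subset X_k\cap B(o,R^*/20)$.
\end{lemma}

\begin{proof}
Let $A_i'=\{y\in X_k:\dist(y,A_i)<\eps\}$. Where $\delta>6\eps$, the distance $\dist(y,A_i)$ is either at most $\eta$ or at least $4\eps$. Hence in that region the functions $\chi_{A_i'}$ are locally constant, and $y\in A_i'$ exactly when the nearest points of $Y$ lie in $A_i$. Set
\[
\psi=\min\{1,(\delta/\eps-7)_+\},\qquad\varphi=\min\{1,(d(o,\cdot)-J-2)_+\},
\]
and $g=\psi\,(\chi_{A_3'}+\varphi\chi_{A_2'})$.

Let $y\in B_k(\pi z,\rho(z))$, where $z\in\Gamma^\pm$. If $\delta(z)\le4\eps$, then $z\in\Gamma^+$ and $\psi(y)=0$. Otherwise the points of $Y$ nearest to $y$ lie in $B(z,\delta(z))$, and so in the same page as $z$. If $z\in\beta_\xi$, then $\varphi(y)=0$. It follows that $g=0$ on $G^+$.

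If $z\in\Gamma^-$, then $\psi(y)=1$. Suppose in addition that $z\in A_2$ and $d(o,y)<J+3$. Then
\[
d(o,z)\le J+4+\delta(z)/4\le J+4+d(o,z)/4,
\]
so $\delta(z)\le d(o,z)\le2(J+4)$. By \eqref{carrot}, the curve through $z$ starts within distance $M-2$ of $o$, contrary to its choice. Hence $g=1$ on $G^-$.

We have
\[
\Lip g\le\eps^{-1}\chi_{\{\delta\le8\eps\}}+\chi_{B(o,J+4)} .
\]
Let $B=B_k(y,r)$. The first term has integral at most $h_k(B)$ over $B$ if $r\le\eps$. If $r>\eps$, take a maximal $\eps$-separated set $\{\xi_j\}$ in $\Sigma\cap B(y,10r)$. By \eqref{compare} and (W1), the integral is at most
\[
\sum_j\eps^{-1}\mu_k(B_k(\pi\xi_j,10\eps))\le C\sum_j\sigma(B(\xi_j,\eps/2))\le C\sigma(B(y,11r))\le Ch_k(B).
\]
The second term has integral at most $h_k(B)$ if $r\le1$. If $r>1$ and $B$ meets $B(o,J+4)$, its integral is at most
\[
C\sigma(B(o,1))\le C\sigma(B(o,r))\le Ch_k(B).\qedhere
\]
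\end{proof}

\begin{lemma}\label{boxing}
The sets $G^+$ and $G^-$ have the $C$-boxing property in $\Om$.
\end{lemma}

\begin{proof}
If $\gamma$ is a curve in $\Gamma^\pm$ with shadow $\gamma'$, then the balls
\begin{equation}\label{shadowballs}
B_k\big(\gamma'(s),\rho(\gamma(s))/2\big)
\end{equation}
vary continuously. They lie in $G^\pm$, because $6\eta\le\eps/2$.

Let $y$ be a density point of a Borel set $D\subset G^\pm\cap\Om$. Choose $z\in\Gamma^\pm$ with $\kappa=\rho(z)-d(y,\pi z)>0$. We form a continuous family of balls in $G^\pm$. Begin with $B_k(y,s)$, $0<s\le\kappa/2$. Then move the center along a geodesic from $y$ to $\pi z$, using the radius $(\kappa+s)/2$ at distance $s$ from $y$. This ends with $B_k(\pi z,\rho(z)/2)$. Finally, follow the balls \eqref{shadowballs} along the rest of the chosen curve through $z$. By \eqref{carrot}, every ball $B$ of the family satisfies $y\in CB$, and its radius is at most $R$.

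If the curve is not one of the $\beta_\xi$, it ends at depth $4R$, and the last ball misses $\Om$. The family then contains a balanced ball. If the curve is some $\beta_\xi$, the last ball is $B^*=B_k(\pi p,1/8)$. We again find a balanced ball, provided that $D$ fills at most half of $B^*$. Lemma~\ref{balanced} gives the required cover of all points $y$ treated so far.

It remains to cover the part of $G^+$ coming from the curves $\beta_\xi$ when $D$ fills more than half of $B^*$. For each $\xi\in S$, follow the balls \eqref{shadowballs} from $p$ back along $\beta_\xi$ to $\xi$, and then along $\alpha_\xi$. The last ball misses $\Om$, so one of these balls, say $B$, is balanced. We have $\pi\xi\in CB$, since $d(z,\xi)\le4J\rho(z)$ on both curves. Apply Lemma~\ref{balanced} to $\pi(S)$. The resulting balls $B_j$ have radii at least $\eps/2$, and fixed dilates of them, taken in $Z$, cover $S$. By \eqref{bigS}, (W1) and \eqref{compare},
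\[
h_k(\pi o,J+3)\le C\sigma(S)\le C\sum_jh_k(B_j)\le CP(D,G^+).
\]
So the single ball $B_k(\pi o,J+3)$ serves as a cover of the remaining part.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)} in Theorem~\ref{main}]
We keep the assumption that (b) fails. The sets $G^\pm$ are bounded, and by Lemma~\ref{separator} they are a positive distance apart. So some set of finite perimeter contains $G^+$ and misses $G^-$. By compactness and lower semicontinuity, there is a set $E$ minimizing $P(\cdot,X_k)$ among all such sets.

Let $B$ be a ball of radius $r\le CR$ meeting $\Om$. Let $\zeta:X_k\to[0,1]$ be $1/r$-Lipschitz, equal to $1$ on $B$ and to $0$ outside $2B$. The function
\[
f=(1-\zeta)\chi_E+\zeta(1-g)
\]
equals $1$ on $G^+$ and $0$ on $G^-$. By minimality, the coarea formula, \eqref{product} and Lemma~\ref{separator},
\[
P(E,X_k)\le\Vert Df\Vert(X_k)\le P(E,X_k)-P(E,B)+Ch_k(B).
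\]
Thus $P(E,B)\le Ch_k(B)$. Lemmas \ref{boxing} and~\ref{obstacle} now show that $E$ is $K$-quasiminimal in $\Om$, with $K$ independent of $R$, $\eps$ and $k$. The open representative of $E$ contains $G^+\cap\Om$ and misses $G^-$.

Suppose that (a) holds, and let $J'$ and $r_0$ be its constants for this $K$. Put $r=M+2$ and $R=2J'r+J+3$, and choose $\eps$ so that
\[
(J+3)t<\frac1{4(J'+1)} .
\]
Take $k$ large enough for the construction, and so large that $r\,r_k<r_0$. We have $\delta_E(\pi p)\ge1/4$ and $B_k(\pi p,2J'r)\subset\Om$. By (a), there is a curve $\gamma$ in $E$ from $\pi p$ to a point where $\delta_E\ge r$. As in \eqref{carrot}, it satisfies
\begin{equation}\label{deep}
\delta_E\ge\frac1{4(J'+1)}>(J+3)t\qquad\text{on }\gamma .
\end{equation}

Let $y\in X_k$ satisfy $d(o,y)\le M$ and $\delta(y)\le2t$. Take a nearest point of $\Sigma$, and from it a John curve of height $t$ in $A_3$. The end point of this curve belongs to $\Gamma^-$. Hence
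\begin{equation}\label{blocked}
\dist(y,G^-)\le(J+3)t .
\end{equation}
In particular this holds for $y=\pi o$. So $\delta_E<r$ wherever $d(o,\cdot)\le M$, and $\gamma$ must reach a first point $y_1$ with $d(o,y_1)=M$.

By \eqref{deep} and \eqref{blocked}, we have $\delta>2t$ on $\gamma$ up to and including $y_1$. Since $\gamma$ starts in $A_2'$, it follows that $y_1\in A_2'$. A point $w\in Y$ nearest to $y_1$ then lies in $A_2$, and satisfies $\delta(w)\ge t$ and $M-1\le d(o,w)<2M$. Therefore $w\in\Gamma^-$ and $y_1\in B_k(\pi w,\rho(w))\subset G^-$. This is impossible, because $\gamma$ lies in $E$.
\end{proof}

\begin{remark}
The set $G^+$ is connected, and it joins $\pi p$ to points at depth comparable to $R$. So the failure of the John condition is caused by a bottleneck. We do not claim that the whole set $E$ is connected.
\end{remark}

\section{Quasiminimal surfaces in Carnot groups, RCD spaces and weighted Euclidean spaces}

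We now verify condition (b) of Theorem~\ref{main} in four classes of spaces. By Corollary~\ref{criterion}, it is enough to exclude $3$-walls in the weak tangents. In Carnot groups we slice along horizontal lines, which avoids the question of rectifiability. For a related locality property of the perimeter, see~\cite{AS}.

\begin{lemma}\label{carnot}
A Carnot group, with its Carnot--Carath\'eodory metric and Haar measure, contains no $3$-wall.
\end{lemma}

\begin{proof}
Suppose that it does, and let $u_i=\chi_{A_i}$ and $\nu=\HH|_\Sigma$. The metric perimeter is the total variation of the horizontal gradient~\cite{Mi}. By \eqref{ambrosio}, the horizontal gradient of $u_i$ is therefore $\nu_i\,\nu$, where the vector $\nu_i$ is nonzero $\nu$-almost everywhere. By Fubini's theorem, there is a left invariant horizontal vector field $W$ such that $Wu_i=a_i\nu$ with $a_i\ne0$ almost everywhere, for $i=1,2,3$.

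Use coordinates $(y,s)\mapsto y\exp(sW)$, with $y$ in a complementary normal subgroup. Then $W=\partial_s$, and Haar measure is Lebesgue measure. On almost every line $\{y=\text{const}\}$, the sets $A_i$ are, up to null sets, disjoint locally finite unions of intervals. If $i\ne j$, the jumps of $u_i$ and $u_j$ at a common end point have opposite signs. Integrating over the lines \cite[Theorem 3.103]{AFP}, we get
\[
|W(u_i-u_j)|=|Wu_i|+|Wu_j| .
\]
Hence $a_ia_j<0$ almost everywhere, for all $i\ne j$. Three real numbers cannot have pairwise opposite signs.
\end{proof}

For strong $A_\infty$-weights we use the following theorem of David and Le Donne \cite[Theorem 1.1]{DLD}, which rests on the work of Bate~\cite{Ba}. Let a compact metric space have topological dimension $m$ and finite $m$-dimensional Hausdorff measure, and let this measure have positive lower $m$-density almost everywhere. Then the space contains an $m$-rectifiable set of positive measure. By~\cite{Ki}, it thus contains a bi-Lipschitz image of a compact subset of $\R^m$ of positive measure.

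\begin{lemma}\label{quasisymmetric}
Let $Y$ be an Ahlfors $n$-regular geodesic PI space that is quasisymmetrically homeomorphic to $\R^n$, $n\ge2$. Then all weak tangents of $Y$ have the same properties, and $Y$ contains no $3$-wall.
\end{lemma}

\begin{proof}
Ahlfors regularity passes to limits. Precompose the quasisymmetric map with similarities of $\R^n$, so that $0$ is sent to the base point of the rescaled space and a unit vector is sent to a point at distance $1$ from it. By the compactness of normalized quasisymmetric maps \cite[Chapter 10]{He}, a subsequence converges to a quasisymmetric map onto the weak tangent.

Suppose that $Y$ contains a $3$-wall. By (W1), $\Sigma$ is Ahlfors $(n-1)$-regular. It also separates $Y$, so its topological dimension is $n-1$; see \cite[Chapters IV and VII]{HW}. By the sum theorem for dimension, the intersection of $\Sigma$ with some closed ball, whose bounding sphere is $\sigma$-null, also has dimension $n-1$. The theorem quoted above gives a compact set $F\subset\R^{n-1}$ of positive measure and a bi-Lipschitz map $f:F\to\Sigma$.

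Choose a density point $a$ of $F$ such that $f(a)$ is a density point of $f(F)$ for $\sigma$, and blow up at $f(a)$. Lemma~\ref{compactness} gives a $3$-wall $\Sigma'$ in a weak tangent $Y'$. The rescalings of $F$ about $a$ converge to $\R^{n-1}$. By (W1), the rescalings of $f(F)$ have the same limit $\Sigma'$ as those of $\Sigma$. Hence a subsequence of the rescaled maps converges to a bi-Lipschitz map of $\R^{n-1}$ onto $\Sigma'$.

So $\Sigma'$ is a closed copy of $\R^{n-1}$ in $Y'$, and $Y'$ is homeomorphic to $\R^n$. By the Jordan--Brouwer theorem, applied in the one-point compactification, $Y'\setminus\Sigma'$ has exactly two components. This contradicts the existence of three pages.
\end{proof}

\begin{theorem}\label{examples}
Condition {\rm(a)} of Theorem~\ref{main} and the characterization in Corollary~\ref{characterization} hold in each of the following spaces:
\begin{enumerate}
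\item Carnot groups of any step;
\item $\mathrm{RCD}(\kappa,m)$ spaces, $m<\infty$, that are compact or have $\kappa\ge0$;
\item $\R^n$ with the Euclidean metric and an $A_1$-weight;
\item $\R^n$, $n\ge2$, with a strong $A_\infty$-weight and its associated metric.
\end{enumerate}
\end{theorem}

\begin{proof}
All of these are PI spaces. For (4), see \cite{DS2} and \cite[Section 6]{KKLS}, where the space is also shown to be Ahlfors $n$-regular.

In case (1), every weak tangent is the group itself, and Lemma~\ref{carnot} applies.

In case (2), the weak tangents are $\mathrm{RCD}(0,m)$ spaces~\cite{GMS}. In such a space, a set of finite perimeter has density $1/2$ at $\HH$-almost every point of its measure theoretic boundary \cite[Proposition 4.2]{BPS}. Three disjoint sets cannot all have density $1/2$ at one point, so the weak tangents are two-sided.

In case (3), the $A_1$ condition gives $\mu(B(x,r))\ge c(r/R)^n\mu(B(y,R))$ whenever $B(x,r)\subset B(y,R)$. Each weak tangent is $\R^n$ with a measure satisfying the same inequality. Suppose that it contains a $3$-wall. Then (W1) gives $\sigma(B(\xi,r))\ge cr^{n-1}$ locally, so $\Sigma$ has locally finite Euclidean $(n-1)$-measure. By \eqref{tube} and (W1),
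\[
\mu(B(\xi,r)\cap[\Sigma]_t)\le C\,\frac tr\,\mu(B(\xi,r)),\qquad t\le r .
\]
With (W2), this shows that each page contains a ball of radius $cr$ inside $B(\xi,2r)$. So $\Sigma$ is the measure theoretic boundary of each page with respect to Lebesgue measure. By Federer's criterion~\cite{EG}, the pages have locally finite Euclidean perimeter. Hence $\Sigma$ has positive $(n-1)$-measure, and each page has Lebesgue density $1/2$ at almost every point of $\Sigma$. This is again impossible.

In case (4), $d(x,y)^n$ is comparable to the weighted measure of the Euclidean ball $B(x,|x-y|)$. Since this measure is doubling, the identity map from the Euclidean space is quasisymmetric. Lemma~\ref{quasisymmetric} applies to $X$ and to its weak tangents.
\end{proof}

\begin{remark}
In cases (1), (3) and (4), and for unbounded $\mathrm{RCD}(0,m)$ spaces, one may take $r_0=\infty$. The arguments above exclude $3$-walls in limits of rescalings with arbitrary $r_k>0$. By Proposition~\ref{blowup} these limits are two-sided, and so the proof of Proposition~\ref{john}(1) needs no restriction on $\rho_k$.
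\end{remark}

\begin{corollary}
Let $E$ be an isoperimetric set in a Carnot group $X$. Then $E$ has an open representative such that $E$ and $X\setminus\overline E$ are $(J,r_0)$-John in $X$, for some $J$ and $r_0>0$.
\end{corollary}

\begin{proof}
Let $Q$ be the homogeneous dimension. Because of the dilations, $E$ minimizes $P(F,X)/\mu(F)^{1-1/Q}$ among sets of positive and finite measure. Put $\Lambda=P(E,X)/\mu(E)$. Since $s^{1-1/Q}\ge s$ for $0\le s\le1$, we get
\[
P(E,O)\le P(F,O)+\Lambda\,\mu(E\triangle F)
\]
whenever $E\triangle F\Subset O\subset B(x,R)$. By \eqref{isop} in $B(x,2R)$,
\[
\mu(E\triangle F)\le CR\,\big(P(E,O)+P(F,O)\big).
\]
Thus $E$ is $3$-quasiminimal in every ball of radius $1/(2C\Lambda)$, and Theorem~\ref{examples} applies.
\end{proof}

\end{document}
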